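\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\Dreg}{D^{\mathrm{ref,reg}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Second-order asymptotic equipartition for pairs of quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
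The asymptotic equipartition property (AEP) for two quantum channels says that their smooth max-relative entropy grows at the rate of the regularized channel relative entropy. We determine the next term. If the channels have finitely many Kraus operators spanning the same space, which is the generic case in finite dimensions, then the smooth max and hypothesis testing relative entropies of $n$ parallel uses have a Gaussian term of order $\sqrt n$. Neither channel has to be a replacer, and the channel relative entropy need not be additive. The variance is given by a single-copy extremal problem for matrix-valued analytic functions. The expansion holds on $B(\cH)$ and on injective factors, including those of type III. The main technical steps are a boundary regularity theorem for the extremal functions and a central limit theorem for inputs entangled across all uses.
\end{abstract}
\maketitle

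\section{Introduction}

On many independent copies of two quantum states, the smoothed relative entropies behave like multiples of the ordinary relative entropy \cite{TCR}. The fluctuations in this AEP are Gaussian. If $q_\eps$ is the $\eps$-quantile of the standard normal law and $V$ is the relative entropy variance, then
\begin{equation}\label{states}
D_{\max}^{\sqrt\eps}(\rho^{\ot n}\|\sigma^{\ot n})=nD(\rho\|\sigma)-\sqrt{nV(\rho\|\sigma)}\,q_\eps+O(\log n).
\end{equation}
This is due to Tomamichel and Hayashi \cite{TH} and Li \cite{Li} in finite dimensions. Fawzi, Gao and Rahaman \cite{FGR} extended it to von Neumann algebras, building on \cite{PW}.

For a divergence $\mathbb D$ and channels $\Phi,\Psi$, let $\mathbb D^{\rf}(\Phi\|\Psi)$ be the supremum of $\mathbb D(\mathrm{id}\ot\Phi(\rho)\|\mathrm{id}\ot\Psi(\rho))$ over all reference systems and inputs $\rho$. The channel relative entropy is not additive \cite{FFRS}, so one considers
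\[
\Dreg(\Phi\|\Psi)=\lim_n\tfrac1nD^{\rf}(\Phi^{\ot n}\|\Psi^{\ot n}).
\]
When $\Psi$ is a replacer channel no regularization is needed \cite{CMW}. In that case \cite[Theorem 1.2]{FGR} gives, under a R\'enyi finiteness condition,
\[
D_{\max}^{\eps,\rf}(\Phi^{\ot n}\|\Psi^{\ot n})=nD^{\rf}(\Phi\|\Psi)+O(\sqrt n).
\]
Its authors note that the second-order term was not understood even in finite dimensions.

Two developments have followed. The first-order statement, with rate $\Dreg$, was proved for all finite-dimensional pairs in \cite{GJL,SS,WY,ZW}, and the underlying R\'enyi continuity was made quantitative in \cite{XF}. Berta and Cheng \cite{BC} found the second-order term for entanglement-assisted communication. There the alternative hypothesis is a replacer, and product inputs are optimal. We know of no second-order expansion for channels whose relative entropy must be regularized.

\subsection{Our results}
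Let $\Phi,\Psi:B(\cH_A)_*\to B(\cH_B)_*$ be channels, with $\cH_A,\cH_B$ separable. We assume:
\begin{center}
(K)\quad $\Phi$ and $\Psi$ have finite families of Kraus operators with the same linear span.
\end{center}
In finite dimensions, (K) says that the Choi matrices have the same support. It therefore holds on an open dense set of pairs. It also holds for some non-additive pairs: in the example of \cite{FFRS}, mix a little of the second channel into the first, and use convexity and lower semicontinuity.

\begin{theorem}[Second-order AEP for channels]\label{main}
Assume \textup{(K)}. There are numbers $0\le V_-\le V_+<\infty$ such that, for every $\eps\in(0,1)$,
\begin{align}
D_{\max}^{\sqrt\eps,\rf}(\Phi^{\ot n}\|\Psi^{\ot n})&=n\Dreg(\Phi\|\Psi)-\sqrt{nV_{1-\eps}}\,q_\eps+o(\sqrt n),\label{main1}\\
D_{H}^{\eps,\rf}(\Phi^{\ot n}\|\Psi^{\ot n})&=n\Dreg(\Phi\|\Psi)+\sqrt{nV_{\eps}}\,q_\eps+o(\sqrt n).\label{main2}
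\end{align}
Here $V_\eps=V_-$ for $\eps<1/2$ and $V_\eps=V_+$ for $\eps\ge1/2$.
\end{theorem}

Equation \eqref{main2} is the second-order Stein lemma for parallel channel discrimination. Two variances appear, as in channel coding \cite{TT}. They can be described using one copy of the channels.

Let $W:\cH_A\to\cH_B\ot\mathbb C^d$ be a minimal Stinespring isometry of $\Phi$. By (K), there is an invertible $X\in M_d$ such that $(1\ot X)W$ is a Stinespring isometry of $\Psi$. Let $\cS\subset M_d$ be the closure of the set of environment states $\tr_B(W\rho W^*)$, and let $\Sigma=\{0<\re z<1\}$. We use the inner product $\la a,b\ra=\tr a^*b$.

A \emph{disc} is a bounded analytic function $T:\Sigma\to M_d$ such that
\begin{equation}\label{disc}
T(it)T(it)^*\in\cS,\qquad \|XT(1+it)\|_2\le1\qquad\text{for a.e. }t,
\end{equation}
and such that $\la T_0,T(s)\ra=1+O(s)$ as $s\downarrow0$, for some $T_0$ with $\om_T:=T_0T_0^*\in\cS$. We will see that $\la T_0,T(s)\ra=1+J(T)s+o(s)$ with $J(T)$ real. A disc is \emph{optimal} if it maximizes $J$.

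\begin{theorem}[The variances]\label{formula}
Assume \textup{(K)}. Optimal discs exist, and they satisfy $2J(T)=\Dreg(\Phi\|\Psi)$. For each of them $T'(0)=\lim_{s\downarrow0}(T(s)-T_0)/s$ exists. The numbers $V_-$ and $V_+$ are the infimum and the supremum, over optimal discs, of
\[
V(T)=4\big(\|T'(0)\|_2^2-J(T)^2\big).
\]
\end{theorem}

For example, if $X>0$ commutes with $\om\in\cS$, then $X^{-z}\om^{1/2}$ is a disc. Its values $2J$ and $V$ are the mean and variance of $\log X^{-2}$ under $\om$. For classical channels, $X^{-2}$ is the likelihood ratio. In general the state $T(it)T(it)^*$ may move with $t$. The inputs we construct are purifications of mixtures of the corresponding i.i.d.\ states.

The expansion extends to algebras without a trace.

\begin{theorem}[Injective factors]\label{factor}
Let $\cM$ be an injective factor with separable predual. Let $\Phi,\Psi$ be channels on $\cM_*$ whose adjoints are $a\mapsto\sum_jk_j^*ak_j$ and $a\mapsto\sum_jl_j^*al_j$, where $(k_j),(l_j)$ are finite families in $\cM$ with the same span. Then \eqref{main1} and \eqref{main2} hold, with the constants of Theorem \ref{formula}.
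\end{theorem}

These results remove the replacer assumption of \cite[Theorem 1.2]{FGR} and identify the $\sqrt n$ term, but they do not contain that theorem. We do not treat infinite Kraus rank, strictly nested Kraus spans, or adaptive strategies.

Several tools come from earlier work. Approximating a Stinespring isometry by operators on the environment is the method of \cite{Gour,GJL,WY}. Complex interpolation is used for R\'enyi divergences in \cite{Beigi,XF}. We take extremal functions from \cite{CRWCS}, and pair them as in Lempert's theory of stationary discs \cite{Lempert}. The reduction of symmetric inputs by measuring a small block is in the spirit of \cite{BH}.

\section{Preliminaries}

Logarithms are natural. The letter $C$ denotes constants depending only on $\Phi,\Psi$ and on the bounds named in the statement being proved. The case $\Phi=\Psi$ is trivial, and we exclude it.

\subsection{Relative entropies}
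As in \cite{FGR}, $D_{\max}^{\eps}(\rho\|\sigma)$ is the infimum of $\log\lambda$ over substates $\rho'\le\lambda\sigma$ whose fidelity with $\rho$ is at least $\sqrt{1-\eps^2}$. Also,
\[
D_H^\eps(\rho\|\sigma)=-\log\inf\{\sigma(Q):0\le Q\le1,\ \rho(Q)\ge1-\eps\}.
\]
By \cite{ABJT} and \cite[Lemma 3.5]{FGR}, on any von Neumann algebra and for $0<\delta<1-\eps$,
\begin{equation}\label{maxH}
D_H^{1-\eps-\delta}-\log(4/\delta^2)\le D_{\max}^{\sqrt\eps}\le D_H^{1-\eps}-\log(1-\eps).
\end{equation}

\subsection{The environment}
Put $\Gamma(y)=W^*(1\ot y)W$, $\om(y)=\tr\om y$ and $\|y\|_\om=\|y\om^{1/2}\|_2$. An input $\rho$ to $n$ uses has \emph{environment state} $\rho\circ\Gamma^{\ot n}$. For $y\in M_d^{\ot n}$ define
\[
|y|_0=\|(1\ot y)W^{\ot n}\|,\qquad |y|_1=\|y(X^{-1})^{\ot n}\|.
\]
Both norms are multiplicative under tensor products, and $|y|_0\le|y|_1$. For $n=1$ we have $|y|_0=\max_{\om\in\cS}\|y\|_\om$. The set $\cS$ is compact and convex, and by minimality it contains an invertible matrix.

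By purification and data processing, it suffices to consider pure inputs with a Hilbert space as reference.

\begin{lemma}\label{link}
Let a pure input to $n$ uses have outputs $\rho,\sigma$ and environment state $\om$. Put $\ell_\eps(\om)=\inf\{\log|y|_1:\|1-y\|_\om^2\le\eps\}$. Then
\[
2\ell_\eps(\om)\le D_{\max}^{\sqrt\eps}(\rho\|\sigma)\le2\ell_\eps(\om)-2\log(1-\sqrt\eps).
\]
\end{lemma}
\begin{proof}
Let $\xi$ be the purification of $\rho$ given by $W^{\ot n}$. Then $X^{\ot n}\xi$ purifies $\sigma$.

Suppose $\|(1-y)\xi\|^2\le\eps$. The unit vector $y\xi/\|y\xi\|$ has squared overlap at least $1-\eps$ with $\xi$. Its marginal is at most $|y|_1^2(1-\sqrt\eps)^{-2}\sigma$. This gives the upper bound.

Conversely, let $\rho'\le e^{2\ell}\sigma$ have fidelity $f\ge\sqrt{1-\eps}$ with $\rho$. Its rank is at most $d^n$, so Uhlmann's theorem gives a purification $\xi'$ in the same space with $\la\xi,\xi'\ra=f$. By Douglas's factorization lemma, $\xi'=uX^{\ot n}\xi$ with $\|u\|\le e^\ell$. Then $y=fuX^{\ot n}$ satisfies $|y|_1\le e^\ell$ and $\|(1-y)\xi\|^2\le1-f^2$.
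\end{proof}

\subsection{Analytic functions on the strip}
Boundary values are non-tangential, and boundary conditions are meant almost everywhere. For analytic $u$ from $\Sigma$ to the closed unit ball of $\mathbb C^k$, the Schwarz--Pick inequality \cite[Theorem 8.1.4]{Rudin} reads
\begin{equation}\label{SP}
|1-\la u(z),u(w)\ra|^2\le(1-\|u(z)\|^2)(1-\|u(w)\|^2)\frac{|\sin\frac\pi2(z+\bar w)|^2}{\sin(\pi\re z)\sin(\pi\re w)}.
\end{equation}
Passing to the limit gives Julia's lemma in the following form. Suppose that scalar analytic functions $|f_k|\le1$ converge to $f$, that $s_k\downarrow0$, that $f_k(s_k)\to1$, and that $(1-|f_k(s_k)|)/s_k\to\alpha$. Then
\begin{equation}\label{julia}
|1-f(z)|\le\frac{4\alpha}{\pi}\,\frac{|\sin(\pi z/2)|^2}{\sin(\pi\re z)}.
\end{equation}
In particular $|1-f(s)|\le\alpha s+o(s)$.

\begin{lemma}\label{herglotz}
Let $u:\Sigma\to\mathbb C^k$ be analytic, with $\|u\|\le K$ and $\|u(it)\|\le1$. Let $u_0$ be a unit vector, and put $h=1-\la u_0,u\ra$ and $\mu(t)=t^{-2}\re h(it)$. Assume that either $\limsup_{s\downarrow0}|h(s)|/s\le K$, or $h(s)\to0$ and $\int_{-1}^1\mu\le K$. Write $u=u_0+zb(z)$. Then, for $z\in\Sigma$ with $|z|\le1/2$,
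\begin{gather}
\la u_0,b(z)\ra=a+z\Om(z),\qquad \Om(z)=\frac1\pi\int_{-1}^1\frac{\mu(t)\,dt}{z-it}+E(z),\label{rep}\\
\|b(z)\|^2\le2\re\Om(z)+C\re z.\label{sub}
\end{gather}
Here $a$ is real, $E$ is analytic for $|z|<3/4$ and imaginary on the imaginary axis, and $|a|+\int_{-1}^1\mu+\sup|E|\le C$. Moreover $2\mu(t)\ge\|b(it)\|^2$, with equality where $\|u(it)\|=1$.
\end{lemma}
\begin{proof}
The last claim follows by expanding $\|u-u_0\|^2$. Poisson's formula on $\Sigma$ gives
\[
\int_{-1}^1\frac{s\re h(it)}{s^2+t^2}\,dt\le C(\re h(s)+s),
\]
so the first hypothesis implies the second, with a larger constant. Subtract from $h$ the function
\[
\frac1\pi\int_{-1}^1\Big(z-\frac{z^2}{z-it}\Big)\mu(t)\,dt,
\]
whose real part is the half-plane Poisson integral of $\re h(it)$ over $[-1,1]$. The difference has bounded real part vanishing on $(-i,i)$, and it tends to $0$ at $0$. Schwarz reflection gives \eqref{rep}.

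Finally, $b$ is a bounded function divided by the outer function $z$, and its boundary values are square integrable. So $\|b\|^2$ is at most its Poisson integral on $\Sigma$. The boundary outside $(-i,i)$ contributes $O(\re z)$, and \eqref{sub} follows.
\end{proof}

We call $a$ the \emph{slope} of $u$. Since $s\Om(s)\to0$, we have $\|b(s)\|=o(s^{-1/2})$. Also $|h(s)|\le Cs$ and $-\re h(s)\ge as-Cs^2$. Hence the hypotheses pass to pointwise limits with fixed $K$, and the slope is upper semicontinuous.

\section{Extremal functions}

Let $\mathcal L=\operatorname{span}\cS$, and let $\Pi$ be the orthogonal projection of $M_d$ onto $\mathcal L$. Both $\mathcal L$ and $\mathcal L^\perp=\ker\Gamma$ are closed under adjoints.

A \emph{certificate} is a bounded analytic $F:\Sigma\to M_d$ with
\[
|F(it)|_0\le1,\qquad |F(1+it)|_1\le1,\qquad \Pi(1-F(s))=O(s).
\]
Certificates form a convex set, and $|F|_0\le1$ throughout $\Sigma$. Apply Lemma \ref{herglotz} to $F\om^{1/2}$ for each $\om\in\cS$. This gives
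\[
F(z)=1-z\beta(z),\qquad \Pi\beta(z)=H-z\Om(z),
\]
where $H=H_F\in\mathcal L$ is Hermitian with $\om(H)\ge0$, and $\Om$ has the form \eqref{rep} with an $\mathcal L$-valued density. For $|z|\le1/2$, with constants depending on a bound for $\|H\|$,
\begin{equation}\label{cert}
\|\beta(z)\|_\om^2\le2\re\om(\Om(z))+C\re z,\qquad \|\beta(z)\|^2+\|\Om(z)\|\le C/\re z.
\end{equation}

A disc satisfies $\|T(z)\|_2\le e^{c_0\re z}$, where $c_0=\log\|X^{-1}\|$. Lemma \ref{herglotz} gives
\[
T(z)=T_0+z\zeta(z),\qquad \la T_0,\zeta(z)\ra=J+z\Om_T(z),
\]
where $\Om_T$ has density $\frac12\|\zeta(it)\|_2^2$. The boundary conditions and the maximum principle give
\begin{equation}\label{pair}
\|F(z)T(w)\|_2\le1\qquad\text{whenever }\re z=\re w.
\end{equation}
With $Y=\zeta T_0^*$ and $B(z,w)=\tr\beta(z)Y(w)$, we have
\begin{equation}\label{expand}
\la T_0,F(z)T(w)\ra=1+wJ-z\om_T(H)+w^2\Om_T(w)+z^2\om_T(\Om(z))-zwB(z,w).
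\end{equation}
Take $z=w=s\downarrow0$. The last three terms are $o(s)$, so the \emph{gap} $g=\om_T(H)-J$ is nonnegative. By \eqref{julia},
\begin{equation}\label{gap}
\tfrac12\|F(z)T(z)-T_0\|_2^2\le|1-\la T_0,F(z)T(z)\ra|\le Cg|z|^2/\re z\qquad(|z|\le1/2).
\end{equation}

We record one fact about limits.

\smallskip
\noindent$(*)$ \emph{Suppose $T$ is a pointwise limit of functions satisfying \eqref{disc}, and $FT\equiv T_0$ for a certificate $F$ and a unit vector $T_0$. Then $T$ satisfies \eqref{disc}.}
\smallskip

Indeed, boundary conditions given by compact convex sets pass to the limit. So $T(it)T(it)^*\le\om_t$ for some $\om_t\in\cS$. Then $1=\|F(it)T(it)\|_2^2\le\|F(it)\|_{\om_t}^2\le1$. Since $F(s)\to1$, the matrix $F(it)$ is invertible almost everywhere. Hence $T(it)T(it)^*=\om_t$.

\begin{prop}\label{duality}
Let $\om\in\cS$, $0<\eta\le1$ and $\cC=(1-\eta)\om+\eta\cS$. There are a certificate $F$ and a disc $T$ with $\om_T\in\cC$ and $\max_{\om'\in\cC}\om'(H_F)\le J(T)$.
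\end{prop}
\begin{proof}
We use the following theorem of \cite{CRWCS}. Given a measurable family of uniformly equivalent norms on $\mathbb C^k$ indexed by $\partial\Sigma$, and $\theta\in\Sigma$, define the interpolated norm of $v$ as the infimum of the essential supremum of the boundary norms of $F$, over bounded analytic $F$ with $F(\theta)=v$. Then the infimum is attained, and the dual norm is interpolated from the dual norms.

Let $0<\theta<1/2$. Use the norm $|\cdot|_1$ on the right line. At $it$ use $\max_{\om'\in\cC}\|\cdot\|_{\om'}$ if $|t|\le\sqrt\theta$, and $|\cdot|_0$ otherwise. Let $e^{N}$ be the interpolated norm of $1$ at $\theta$, so that $0\le N\le c_0\theta$. We obtain $F_\theta$ and $G$, with boundary values in the unit balls and the dual unit balls respectively, such that $F_\theta(\theta)=e^{-N}1$ and $\tr F_\theta(\theta)G(\theta)=1$. By the maximum principle, $\tr F_\theta G\equiv1$.

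On the left line, the dual ball consists of the matrices $\om_t^{1/2}u$ with $\|u\|_2\le1$ and $\om_t$ in $\cC$ or $\cS$, respectively. Equality in the Cauchy--Schwarz inequality forces $G=\om_tF_\theta^*$. On the right line, $G=X^{-1}u\varrho$ with $u$ unitary, $\varrho\ge0$ and $\tr\varrho\le1$, and equality forces $F_\theta G=\varrho$. So $F_\theta G$ is positive semidefinite on the whole boundary. It is therefore a constant density matrix $\om_\theta$.

Put $T_\theta=G\om_\theta^{-1/2}$, with the inverse taken on the support. Since $F_\theta(it)$ is invertible almost everywhere,
\begin{equation}\label{interior}
F_\theta T_\theta\equiv\om_\theta^{1/2},\qquad T_\theta(it)T_\theta(it)^*=\om_t,\qquad \|XT_\theta(1+it)\|_2=1.
\end{equation}
Let $\mathbb P$ be harmonic measure at $\theta$. Then
\[
\int\|T_\theta-T_\theta(\theta)\|_2^2\,d\mathbb P=\int\|T_\theta\|_2^2\,d\mathbb P-e^{2N}\le C\theta.
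\]
The segment $|t|\le\sqrt\theta$ has measure tending to $1$, so $\operatorname{dist}(\om_\theta,\cC)\to0$.

Let $\theta\to0$ along a sequence on which $N/\theta\to r'$, $F_\theta\to F$, $T_\theta\to T$ and $\om_\theta^{1/2}\to T_0$. Apply \eqref{julia} to $\om'(F_\theta)$ for $\om'\in\cC$. Since $\cC$ spans $\mathcal L$, this shows that $F$ is a certificate with $\om'(H_F)\le r'$. Apply \eqref{julia} also to $e^{-c_0z}\la\om_\theta^{1/2},T_\theta\ra$. Together with $(*)$, this shows that $T$ is a disc with $J\ge r'$.
\end{proof}

Take $\eta=1$. Since gaps are nonnegative, we obtain a certificate $F_*$ and a number $r$ with
\[
r=\max_TJ(T)=\min_F\max_{\om\in\cS}\om(H_F)=\max_{\om\in\cS}\om(H_{F_*}).
\]
We have $r>0$. Otherwise \eqref{julia} gives $F_*\equiv1$, so $\|X^{-1}\|\le1$, and then $\Phi=\Psi$. For $\om\in\cS$ define the \emph{deficit}
\[
\delta(\om)=r-\inf\{\om(H_F):\ \max\nolimits_{\om'\in\cS}\om'(H_F)\le r+1\}\in[0,r].
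\]
The next statement is of the type of Ekeland's variational principle.

\begin{cor}\label{ekeland}
If $\delta>0$ and $\delta\ge\delta(\om)$, there is a disc with $J\ge r-\delta$ and $\|\om_T-\om\|_1\le2\delta$.
\end{cor}
\begin{proof}
For $\delta\ge1$ take an optimal disc. Otherwise apply Proposition \ref{duality} with $\eta=\delta$. Write $\max_{\om'\in\cS}\om'(H_F)=r+k$, where $k\ge0$. Then $r-\om(H_F)\ge r-J+\delta k$. Mixing $F$ into $F_*$ with weight $1/\max(1,k)$ gives a competitor in the definition of $\delta(\om)$. Hence $r-J+\delta k\le\delta\max(1,k)$, and so $r-J\le\delta$.
\end{proof}

From now on $N(\theta),F_\theta,T_\theta$ refer to the case $\eta=1$. The proof above shows that $\liminf_{\theta\to0}N(\theta)/\theta\le r$. Inequality \eqref{pair} holds for $F_\theta$ as well, so every $T$ satisfying \eqref{disc} obeys
\begin{equation}\label{growth}
\|T(z)\|_2\le e^{N(\re z)}\qquad(0<\re z<1/2).
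\end{equation}

\begin{lemma}\label{crude}
We have $N(\theta)\le r\theta+C\theta^2$. Consequently, for $n\ge5$ and $L\ge0$ there is $y\in M_d^{\ot n}$ with $|1-y|_0\le Ce^{-L}$ and $\log|y|_1\le nr+L\sqrt n+C$.
\end{lemma}
\begin{proof}
It suffices to treat small $\theta$. Put $\phi(w)=\la\om_\theta^{1/2},T_\theta(w)\ra$ and $A=e^{-N}\re\phi'(\theta)$. We show that $A\le N/\theta+C\theta$.

For small $h>0$, let $k_h(w)=\la\om_\theta^{1/2},F_\theta(w+h)T_\theta(w)\ra$ on $0<\re w<1-h$. It is bounded by $1$ on the left line and by $e^{Ch}$ on the right line. By \eqref{interior}, $\re k_h(\theta)=1-hA+o(h)$. Put $\alpha_t=\liminf_{h\to0}(1-\re k_h(it))/h$. Poisson's formula and Fatou's lemma give $\int\alpha_t\,d\mathbb P\le A+C\theta$, where the integral is over the left line.

Apply \eqref{SP} to $z\mapsto F_\theta(z)T_\theta(it)$ at the points $h+it$ and $\theta$, and let $h\to0$. We find that the bounded analytic function
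\[
\Xi(w)=\frac\pi2\,\frac{1-e^{-N}\phi(w)}{\sin\frac\pi2(\theta-w)}
\]
satisfies $|\Xi(it)|^2\le\pi N\alpha_t/\sin\pi\theta$. Also $|\Xi(1+it)|\le C$ and $\re\Xi(\theta)=A$. Hence
\[
A\le\tfrac12(1+C\theta^2)(N/\theta+A+C\theta)+C\theta,
\]
which proves the claim.

We now integrate, as in Herbst's argument. By \eqref{growth}, $e^{N(s)}\ge|\phi(s)|$, with equality at $s=\theta$. The functions $\phi$ are bounded uniformly in $\theta$. So $N$ is locally Lipschitz, and $N'(\theta)=A$ wherever $N$ is differentiable. Thus $(N/\theta)'\le C$ almost everywhere, which gives the first assertion.

For the second, take $\theta=n^{-1/2}$ and $\ell=nr+L\sqrt n$. Integrate
\[
\frac1{2\pi i}\,\frac{2\theta}{z^2-\theta^2}\,e^{\ell(z-\theta)+nN}F_\theta(z)^{\ot n}
\]
over $\partial\Sigma$. The result is $1$. Let $y$ be the contribution of the right line. Both bounds follow from $nN-\ell\theta\le C-L$.
\end{proof}

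\section{Regularity at the base point}

So far we know only that $\|\beta(s)\|$ and $\|\zeta(s)\|_2$ are $o(s^{-1/2})$. A small gap gives much more. The reason is that $TT^*$ stays in the linear space $\mathcal L$ on the left line, while the component of $F$ in $\mathcal L$ is already differentiable at $0$.

\begin{theorem}\label{regular}
\textup{(a)} Let $F$ be a certificate with $\|H\|\le K$, and let $T$ be a disc with gap $g\le K\tau$, where $\tau\le1/8$. Then
\[
\|\beta(w)\|_{\om_T}+|\om_T(\Om(w))|\le C\qquad\text{for }|w-\tau|\le\tau/2.
\]

\textup{(b)} For optimal discs, $T'(0)=\lim_{s\downarrow0}\zeta(s)$ exists and is uniformly bounded.

\textup{(c)} Let $F=F_*$ and $\tau_k\to0$, and let $T_k$ be discs with $J(T_k)\ge r-o(\tau_k)$. Along a subsequence, $T_k$ converges to an optimal disc $T$. With $\zeta_0=T'(0)$, we then have, locally uniformly for $\re z>0$,
\[
\zeta_k(\tau_kz),\ \beta(\tau_kz)T_{k,0}\longrightarrow\zeta_0,\qquad
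2\Om_{T_k}(\tau_kz),\ 2\om_{T_k}(\Om(\tau_kz))\longrightarrow\|\zeta_0\|_2^2 .
\]
\end{theorem}
\begin{proof}
Write $\om=\om_T$. Fix $L\ge4$, and write $z\sim s$ if $|z|\le Ls$ and $\re z\ge s/L$. Constants may depend on $L$. We take $s$ small, since for $\tau$ bounded below (a) follows from \eqref{cert}. Put
\[
\nu(s)=1+\frac1\pi\int_{-1}^1\frac{s\|\zeta(it)\|_2^2}{s^2+t^2}\,dt,\qquad
\bar\nu(s)=\sup_{s\le s'\le1/4}\nu(s')\le C/s.
\]
By \eqref{sub}, $\|\zeta(z)\|_2^2\le C\nu(s)$ for $z\sim s$.

\textbf{Step 1. The linear constraint.}
Let $k\in\mathcal L^\perp$ be Hermitian with $\|k\|\le1$. Then $(1+k)^{1/2}T$ has norm one on the left line. Lemma \ref{herglotz} applies to it, with density at most $\|\zeta(it)\|_2^2$. It represents $\tr((1+k)Y(z))$ in the form \eqref{rep}. Subtract the case $k=0$ and let $k$ run over a basis. We get $(1-\Pi)Y(z)=Y_0+zR(z)$, where $Y_0$ is Hermitian and $\|R'(z)\|\le C\nu(s)/s$ for $z\sim s$. Integrating from $1/4$,
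\begin{equation}\label{R}
\|R(z)\|+\|zR'(z)\|\le C\bar\nu(s)\log(1/s)\qquad(z\sim s).
\end{equation}

\textbf{Step 2. Consequences of the gap.}
We have $FT-T_0=z(\zeta-\beta T_0-z\beta\zeta)$. For $z,w\sim s$, equations \eqref{cert}, \eqref{expand} and \eqref{gap} give
\begin{align}
\|\zeta(z)-\beta(z)T_0\|_2&\le C\big(\sqrt{g/s}+\sqrt{s\nu(s)}\big),\label{g1}\\
\Om_T(z)+\om(\Om(z))&=B(z,z)+O(g/s).\label{g2}
\end{align}
Writing $Y=Y^*+2i\im Y$ and using \eqref{R} and \eqref{cert},
\begin{equation}\label{g3}
B(z,w)=\la\zeta(w),\beta(z)T_0\ra+2i\tr\big(\Pi\beta(z)\im Y(w)\big)+O(s^{2/5}\bar\nu(s)).
\end{equation}
Now $\Pi\beta(z)$ is bounded, $\re\om(\Om(s))\ge-Cs$, and $\nu(s)\le C+2\re\Om_T(s)$. So for $s\ge g/K$ these estimates give
\begin{equation}\label{nu}
\nu(s)\le C\big(1+\|\zeta(s)\|_2^2+s^{2/5}\bar\nu(s)\big).
\end{equation}

\textbf{Step 3. Bounded variation.}
Split $\la\beta'T_0,\zeta'\ra=\tr(\beta'^*Y')$ along $\mathcal L\oplus\mathcal L^\perp$:
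\[
\la\beta'T_0,\zeta'\ra=-\la(z\Om)',Y'\ra+\la\beta',(zR)'\ra .
\]
Cauchy's estimate gives $\|\beta'(s)\|\le Cs^{-3/2}$. Applied to \eqref{g1}, it also bounds $\zeta'-\beta'T_0$. Using \eqref{R} and $\|Y'\|_2\le\|\zeta'\|_2$, we obtain
\begin{equation}\label{BV}
\|\zeta'(s)\|_2\le C\Big(\|(z\Om)'(s)\|+\sqrt g\,s^{-3/2}+s^{-4/5}\sqrt{\bar\nu(s)}\Big).
\end{equation}
The first term has bounded integral over $(0,1/4)$. This follows from \eqref{rep}, because
\[
\int_0^\infty\Big|\frac{d}{ds}\frac s{s-it}\Big|\,ds=\frac\pi2 .
\]
Integrate \eqref{BV} over $[s,s_0]$ and insert the result in \eqref{nu}. For $s\ge g/K$ we get $\bar\nu(s)\le C/s_0+Cs_0^{2/5}\bar\nu(s)$. Choosing $s_0$ small gives $\bar\nu(s)\le C$.

Hence $\zeta(z)$, $\beta(z)T_0$, $B(z,w)$ and $\re\om(\Om(z))$ are bounded for $z,w\sim s$ and $s\ge g/K$. An optimal disc has gap $0$ against $F_*$. For it the right side of \eqref{BV} is integrable down to $0$, which proves (b). By Vitali's theorem, the limit in (b) holds non-tangentially.

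\textbf{Step 4. The imaginary part.}
Let $w=s+it\sim s$. Compare \eqref{expand} at $(s,w)$ and at $(w,w)$, using \eqref{pair} and \eqref{gap}. This gives
\begin{equation}\label{transl}
\re\big[s^2\om(\Om(s))-w^2\om(\Om(w))-swB(s,w)+w^2B(w,w)\big]\le Cgs.
\end{equation}
Since $\re\om(\Om(s))$ is bounded, \eqref{rep} gives $\om(\Om(w))=\om(\Om(s))+O(1)$. At $s=\tau$, the left side of \eqref{transl} is therefore $2st\im\om(\Om(s))+O(s^2)$. Taking $t=\pm s/2$ bounds $\im\om(\Om(\tau))$. This proves (a).

\textbf{Step 5. Proof of (c).}
The gaps are $g_k=o(\tau_k)$. Pass to a subsequence with $T_k\to T$ and $T_{k,0}\to T_0$. By \eqref{gap}, $F_*T\equiv T_0$. By $(*)$ and semicontinuity of the slope, $T$ is an optimal disc.

For fixed $s>0$, \eqref{BV} gives
\[
\limsup_k\|\zeta_k(\tau_ks)-\zeta_k(s_0)\|_2\le C\int_0^{s_0}\|(z\Om)'\|+Cs_0^{1/5}.
\]
The right side tends to $0$ with $s_0$, and $\zeta_k(s_0)\to\zeta(s_0)$. Hence $\zeta_k(\tau_ks)\to\zeta_0$. Vitali's theorem and \eqref{g1} give the first pair of limits.

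Next we show that $\tr(H\zeta_0T_0^*)$ is real. Let $c=\|H\|$. The function $\|(c+H)^{1/2}T(z)\|_2^2$ is bounded and subharmonic, and it is at most $c+r$ on the left line. So it is at most $c+r+C\re z$. Since $\om_T(H)=r$, non-tangentially it equals
\[
c+r+2\re\big(z\tr(c+H)\zeta_0T_0^*\big)+o(|z|).
\]
Letting $\arg z$ approach $\pm\pi/2$ shows that this trace is real. As $\la T_0,\zeta_0\ra=r$, the claim follows.

Since $\Pi\beta(\tau_kz)\to H$, equation \eqref{g3} now gives $B(\tau_kz,\tau_kw)\to b:=\|\zeta_0\|_2^2$. By \eqref{g2}, the sum of $\Om_{T_k}(\tau_kz)$ and $\om_{T_k}(\Om(\tau_kz))$ tends to $b$. By \eqref{sub}, each has real part at least $b/2-o(1)$. So both real parts tend to $b/2$.

By (a), every subsequential limit of $\om_{T_k}(\Om(\tau_kz))$ is then a finite constant $A$ with $\re A=b/2$. In the limit, \eqref{transl} becomes $2st\im A-t^2b/2\le0$ for all real $t$. Hence $\im A=0$.
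\end{proof}

\section{Second-order $D_{\max}$ AEP for channels}

For an optimal disc put $v(T)=\|T'(0)\|_2^2-r^2$. This is nonnegative, because $\la T_0,T'(0)\ra=r$. Let $\mathsf Z$ be a standard normal variable, and define
\[
a_\eps=\sup_T\big(-\sqrt{v(T)}\,q_\eps\big),\qquad P(a)=\sup_T\Pr\big(\sqrt{v(T)}\,\mathsf Z>a\big).
\]
Both suprema are over optimal discs. Since $v(T)$ is bounded, $P(a)>\eps$ for $a<a_\eps$, and $P(a)<\eps$ for $a>a_\eps$. This section proves the following.

\begin{theorem}\label{level}
The supremum of $\ell_\eps(\om)$ over the environment states of $n$ uses is $nr+a_\eps\sqrt n+o(\sqrt n)$.
\end{theorem}

\subsection{The lower bound}

\begin{prop}\label{lower}
If $P(a)>\eps$, then for all large $n$ some environment state has $\ell_\eps\ge nr+a\sqrt n$.
\end{prop}
\begin{proof}
Choose an optimal disc $T$ with $\Pr(\sqrt v\,\mathsf Z>a)>\eps$, where $v=v(T)$. Let $\theta=n^{-1/2}$ and $M>0$. Define
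\[
\phi(z)=\frac{\sqrt{M\theta/\pi}}{z+M\theta},\qquad
\bar\om=\int|\phi(it)|^2\big(T(it)T(it)^*\big)^{\ot n}dt.
\]
The state $\bar\om$ is a limit of environment states.

For $y\in M_d^{\ot n}$ let $\xi_y(z)=\phi(z)\,yT(z)^{\ot n}$. By the Paley--Wiener theorem, there is a function $\hat\xi_y$, linear in $y$, with
\[
\int\|\xi_y(s+it)\|_2^2\,dt=\int e^{2s\ell}\|\hat\xi_y(\ell)\|_2^2\,d\ell\qquad(0\le s\le1).
\]
At $s=0$ this equals $\|y\|_{\bar\om}^2$. At $s=1$ it is at most $|y|_1^2$. Let $\mathsf L$ be a random variable with density $\|\hat\xi_1\|_2^2$. Restricting to $\ell>\ell_0$ gives
\begin{equation}\label{tail}
\|1-y\|_{\bar\om}\ge\Pr(\mathsf L>\ell_0)^{1/2}-e^{-\ell_0}|y|_1 .
\end{equation}

Apply Theorem \ref{regular}(c) with $T_k=T$. For fixed $u>0$ and $t$, and $z=\theta(u+it)$,
\[
\|T(z)\|_2^2=1+2\re\big(zr+z^2\Om_T(z)\big)+|z|^2\|\zeta(z)\|_2^2=1+2u\theta r+2u^2\theta^2\|T'(0)\|_2^2+o(\theta^2).
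\]
By \eqref{growth} and Lemma \ref{crude}, $e^{-2u\theta nr}\|T(z)\|_2^{2n}\le e^{Cu^2}$ for all $t$. Dominated convergence therefore gives
\[
\mathbb E\,e^{2u\theta(\mathsf L-nr)}\longrightarrow\frac M{M+u}\,e^{2u^2v}\qquad(u>0).
\]
The limit is the moment generating function, at $2u$, of $\sqrt v\,\mathsf Z-\mathsf E/(2M)$, where $\mathsf E$ is an independent standard exponential variable. Convergence of moment generating functions to a moment generating function on an open interval of positive arguments implies weak convergence \cite{MRS}.

So for large $M$ and some $a'>a$, we have $\liminf_n\Pr(\mathsf L>nr+a'\sqrt n)>\eps$. By \eqref{tail}, for large $n$, every $y$ with $\log|y|_1\le nr+a\sqrt n$ has $\|1-y\|_{\bar\om}^2>\eps$. These $y$ form a compact set. Hence the same holds for environment states close enough to $\bar\om$.
\end{proof}

\subsection{Smoothing a certificate}
Theorem \ref{regular} controls a certificate inside the strip, at scales larger than the gap. The upper bound needs boundary values at scale $n^{-1/2}$, which may be comparable to the gap. The next lemma moves interior values to the boundary at a small cost.

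\begin{lemma}\label{smooth}
Let $F$ be a certificate with $\|H\|\le K$, and let $0<\tau\le\alpha\le1/8$. There are $x_0\in[1/2,1]$, a bounded analytic function $\tilde F=1-z\tilde\beta$ on $0<\re z<x_0$, and numbers $\varsigma>0$ and $0\le h_0\le C\varsigma\tau$, with the following properties.
\begin{enumerate}
\item[(i)] $|\tilde F(it)|_0\le1$ and $|\tilde F(x_0+it)|_1\le1$.
\item[(ii)] Define $\tilde\Om$ by $\Pi\tilde\beta=\Pi(H+h_0)-z\tilde\Om$. For each $|t|\le\tau/4$ there is $w$ with $|w-\tau|\le\tau/2$ such that, for all $\om\in\cS$,
\[
\|\tilde\beta(it)-\beta(w)\|_\om+|\om(\tilde\Om(it)-\Om(w))|\le C\varsigma(1+\|\beta(w)\|_\om).
\]
\item[(iii)] $\varsigma\le C\alpha^{-2}$. For fixed $F$ and $\alpha$, $\limsup_{\tau\to0}\varsigma\le\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\hat F=e^{zH}F=1-z\hat\beta$. Since $e^{itH}$ is unitary, Lemma \ref{herglotz} applies to $\hat F\om^{1/2}$, with slope $0$. So $\Pi\hat\beta=-z\hat\Om$, where $\hat\Om$ has the form \eqref{rep}, and \eqref{cert} holds for $\hat\beta,\hat\Om$.

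Let $\kappa=\alpha\tau$ and $x_0=1-3\kappa$, and set
\[
\gamma(z)=z+\kappa+\frac{\tau^2}{z+\tau},\qquad \lambda(z)=1-\frac\kappa{z+\tau},\qquad
\check\beta=\lambda\,\hat\beta\circ\gamma+(\lambda\gamma-z)\,\hat\Om\circ\gamma .
\]
The map $\gamma$ sends $0\le\re z\le x_0$ into $\Sigma$. Let $\check F=1-z\check\beta$. Direct computation gives
\[
\Pi\check\beta=-z\,\hat\Om\circ\gamma,\qquad |\lambda\gamma-z|\le\frac{2\tau^2}{|z+\tau|},\qquad 1-|\lambda(it)|^2\ge\frac{\alpha\tau^2}{\tau^2+t^2}.
\]

\textbf{Step 1. The boundary conditions.}
For $|z|\ge1/4$ we have $\gamma-z=O(\kappa)$, $\hat\beta(\gamma)=O(|z|^{-1})$ and $\hat\Om(\gamma)=O(|z|^{-2})$. Hence $\check F=\hat F\circ\gamma+O(\kappa)$ there. By the three lines theorem, $|\check F(it)|_0^2\le1+C\kappa$ for $|t|\ge1/4$, and $|e^{-zH}\check F(z)|_1\le1+C\kappa$ for $\re z=x_0$.

For $|t|\le1/4$, use \eqref{cert} at $\gamma(it)$ and the inequality $(|\lambda|a+b)^2\le a^2+b^2/(1-|\lambda|^2)$. They give
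\[
\|\check F(it)\|_\om^2=1+t^2\big(\|\check\beta\|_\om^2-2\re\om(\hat\Om(\gamma))\big)\le1+t^2j(t),
\]
where
\[
j(t)=C\re\gamma(it)+C\tau^2\alpha^{-1}\|\hat\Om(\gamma(it))\|^2 .
\]
Set $j(t)=C\kappa/t^2$ for $|t|>1/4$. On $[-\tau,\tau]$, replace $j$ by its supremum over that interval.

\textbf{Step 2. The size of $j$.}
Define
\[
e_\tau=\kappa\int_{-1/4}^{1/4}\|\hat\Om(\gamma(it))\|^2dt+\sup_{|t|\le\tau}\tau\|\hat\Om(\gamma(it))\|,\qquad \varsigma=\alpha+\sqrt\tau+\alpha^{-2}e_\tau .
\]
For $|t|\le\tau$ we have $\re\gamma(it)\ge\tau/2$. For $|t|\ge\tau$ we have $\re\gamma(it)\ge\kappa$ and $\frac d{dt}\im\gamma(it)\ge1$. Hence $\int|\gamma(it)-is|^{-2}dt\le C/\kappa$ for every real $s$. By \eqref{rep} and Minkowski's inequality, $e_\tau\le C$.

For fixed $F$ and $\alpha$, split the density of $\hat\Om$ into a part of small $L^1$ norm and a bounded part. The bounded part contributes $O(\log(1/\kappa))$ to $\hat\Om\circ\gamma$. So $e_\tau\to0$, which proves (iii). Moreover $j\le C\varsigma$ on $[-\tau,\tau]$, and $\int j\le C\varsigma\tau$.

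\textbf{Step 3. Renormalization.}
Put
\[
h(z)=\frac z\pi\int j(t)\,dt-\frac{z^2}\pi\int\frac{j(t)\,dt}{z-it},\qquad \tilde F=e^{-h(z)-C\kappa z}e^{-zH}\check F .
\]
The real part of $h$ is the Poisson integral of $t^2j(t)\ge0$. So (i) holds if this last $C$ is large enough. Let $h_0=\frac1\pi\int j+C\kappa$. Since $j$ is constant on $[-\tau,\tau]$, the scalar factor in $\tilde F$ equals $1-h_0z+O(\varsigma|z|^2)$ for $|z|\le\tau/4$.

Let $z=it$ with $|t|\le\tau/4$, and let $w=\gamma(z)$. Then $|w-\tau|\le\tau/2$. Write $e^{-zH}\check F=1-z\beta_1$ and $\Pi\beta_1=H-z\Om_1$. Expand both exponentials $e^{wH}$ and $e^{-zH}$, using $\|\beta(w)\|\le C\tau^{-1/2}$. This gives
\begin{align*}
\beta_1(z)-\beta(w)&=(\lambda-1)(\beta(w)-H)+(\lambda w-z)\hat\Om(w)+O(\sqrt\tau),\\
\Om_1(z)-\Om(w)&=\Pi\big(H(\beta_1(z)-\beta(w))\big)+O(\sqrt\tau).
\end{align*}
Here $|\lambda-1|\le\alpha$ and $\|(\lambda w-z)\hat\Om(w)\|\le2e_\tau$. The scalar factor changes $\beta_1$ and $\Om_1$ by $O(\varsigma)$. This proves (ii).
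\end{proof}

\subsection{Concentrated inputs}
Call an input $\rho$ to $m$ uses \emph{$K$-concentrated} if, for every Hermitian $y\in M_d$, the variance of $\sum_i\Gamma(y)_i$ in $\rho$ is at most $K^2m\|y\|^2$. Such an input may be entangled. We write $\|\cdot\|_\rho$ for the seminorm of its environment state.

\begin{prop}\label{conc}
For $a\in\mathbb R$ and $\eta\in(0,1)$ there is $C_{a,\eta}$ with the following property. For every $K\ge1$, all large $m$, and every $K$-concentrated $\rho$, there is $y\in M_d^{\ot m}$ with
\[
|y|_0\le C_{a,\eta}K,\qquad \log|y|_1\le mr+(a+\eta)\sqrt m,\qquad \|1-y\|_\rho^2\le P(a)+\eta .
\]
\end{prop}
\begin{proof}
Let $\theta=m^{-1/2}$, and let $\psi$ purify $\rho$. Let $\om\in\cS$ be the average of the one-site environment states, and put $\delta=\delta(\om)$. We use three estimates.

First, concentration gives, for all $y\in M_d$,
\begin{equation}\label{c1}
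\Big\|\Big(\sum_i\Gamma(y)_i-m\om(y)\Big)\psi\Big\|\le2K\sqrt m\,\|y\|.
\end{equation}

Second, for a contraction $c$ on $\cH_A$ and a number $\lambda\le0$,
\begin{equation}\label{c2}
\|c^{\ot m}\psi-e^\lambda\psi\|\le\Big\|\Big(\sum_i(c-1)_i-\lambda\Big)\psi\Big\|+Cm\|c-1\|^2 .
\end{equation}
To see this, replace each $c$ by the contraction $e^{c-1}$ and apply Duhamel's formula.

Third, let $\tilde F$ be as in Lemma \ref{smooth}. Let $\chi\in C_c^\infty(\mathbb R)$ be supported in $(-\infty,b]$, and let $\hat\chi(u)=\int\chi(x)e^{iux}dx$. For $\Delta\ge1$ and real $\ell$ define
\begin{equation}\label{filter}
y=\frac1{2\pi}\int\hat\chi(u)\,e^{iu\ell/\Delta}\,\tilde F(iu/\Delta)^{\ot m}\,du .
\end{equation}
Then $|y|_0\le\|\hat\chi\|_1$. Moving the contour to $\re z=x_0$ gives $\log|y|_1\le\max(\ell+b\Delta,0)+C_\chi$. Since $r>0$, the maximum with $0$ does not affect the bounds below.

We distinguish two cases, using a threshold $K_2$ which will be a multiple of $K$.

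\textbf{Case 1. $\delta\ge K_2\theta$.}
By the definition of $\delta$, there is a certificate with $\|H\|\le C$ and $\om(H)\le r-\delta/2$. Corollary \ref{ekeland} gives a disc $T$ with $\|\om_T-\om\|_1\le2\delta$ whose gap against this certificate is at most $C\delta$.

Apply Lemma \ref{smooth} with $\alpha=1/8$ and $\tau=c_1\delta$. Here $c_1$ is a constant so small that $\tau\le1/8$ and $h:=\om(H)+h_0\le r-\delta/4$. Theorem \ref{regular}(a) bounds $\|\beta(w)\|_{\om_T}$ and $\om_T(\Om(w))$. By \eqref{cert}, replacing $\om_T$ by $\om$ costs $O(\delta/\tau)=O(1)$. Hence $|\om(\tilde\Om(it))|\le C$ and $\|\tilde\Om(it)\|\le C/\tau$ for $|t|\le\tau/4$.

Require $c_1K_2\ge4$, so that this range contains $|t|\le\theta$. For such $t$, the contraction $c=e^{ith}\Gamma(\tilde F(it))$ satisfies
\[
c-1=-it\,\Gamma(H-\om(H))-t^2\Gamma(\tilde\Om(it))+O(t^2).
\]
By \eqref{c1} and \eqref{c2} with $\lambda=0$,
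\[
\|1-e^{imht}\tilde F(it)^{\ot m}\|_\rho^2\le2\|c^{\ot m}\psi-\psi\|\le CK|t|/\theta .
\]
The final bound also holds for $|t|>\theta$, since the left side is at most $4$.

Use \eqref{filter} with $\ell=mh$, $\Delta=K_1K\sqrt m$, and a fixed $\chi$ supported in $[-1,1]$ with $\chi(0)=1$. Then $\|1-y\|_\rho^2\le C/K_1$, and
\[
\ell+\Delta\le mr-(K_2/4-K_1K)\sqrt m .
\]
Take $K_1=C/\eta$, and then take $K_2$ to be a large enough multiple of $K$, depending on $a$ and $\eta$. This settles the case.

\textbf{Case 2. $\delta<K_2\theta$.}
Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$, equal to $1$ on $[-M,a]$ and supported in $[-M-1,a+\eta/2]$. Here
\[
M=|a|+2\big(K_2+\sup\nolimits_T\sqrt{v(T)}\big)/\eta .
\]
We can arrange that $\|\hat\chi\|_1\le C_{a,\eta}K$.

Apply Lemma \ref{smooth} to $F_*$. By (iii) and a diagonal argument, we can choose $\tau=\tau_m\to0$ and $\alpha=\alpha_m$ so that $\theta=o(\tau)$ and $\varsigma\tau=o(\theta)$. In particular $\varsigma\to0$ and $h_0=o(\theta)$. Define $y$ by \eqref{filter} with $\ell=mr$ and $\Delta=\sqrt m$. The bounds on $|y|_0$ and $|y|_1$ follow. It remains to show that every sequence of inputs in this case, with $m\to\infty$, has a subsequence along which $\limsup\|1-y\|_\rho^2\le P(a)+\eta/2$.

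Corollary \ref{ekeland} gives discs $T_m$ with $J\ge r-K_2\theta$ and $\|\om_{T_m}-\om\|_1\le2K_2\theta$. Pass to a subsequence as in Theorem \ref{regular}(c), with limit $T$, and put $v=v(T)$. By \eqref{cert}, replacing $\om_{T_m}$ by $\om$ costs $O(\theta/\tau)=o(1)$. Fix real $u',u$, and put $s=\theta u'$ and $t=\theta u$. Lemma \ref{smooth}(ii) shows that
\[
Q=-s^2\tilde\Om(is)^*-t^2\tilde\Om(it)+st\,\tilde\beta(is)^*\tilde\beta(it)
\]
satisfies
\[
\|Q\|=O(\theta^2/\tau)=o(\theta),\qquad m\om(Q)\to-\tfrac12(u'-u)^2\|T'(0)\|_2^2 .
\]

Let $\Lambda=r-\Gamma(H_{F_*})$. Then $\Lambda\ge0$, and $\frac1m\sum_i\rho(\Lambda_i)\le\delta<K_2\theta$. The contraction $c=\Gamma(\tilde F(is)^*\tilde F(it))$ equals $1+i(s-t)(r-\Lambda)+\Gamma(Q)+o(\theta^2)$. Therefore
\[
c':=e^{-i(s-t)(r-\Lambda)}c=1+\Gamma(Q)+\tfrac12(s-t)^2(r-\Lambda)^2+o(\theta^2).
\]
Since $|(r-\Lambda)^2-r^2|\le C\Lambda$, we have $\frac1m\sum_i(r-\Lambda_i)^2\psi-r^2\psi\to0$. Now \eqref{c1} and \eqref{c2} give
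\[
c'^{\ot m}\psi-e^{-(u'-u)^2v/2}\psi\to0 .
\]

Let $\mathsf Y=\sqrt v\,\mathsf Z-\mathsf W$, where $\mathsf W$ is independent of $\mathsf Z$ and has the law of $\theta\sum_i\Lambda_i$ in $\rho$. We have shown that
\[
e^{-i(s-t)mr}\la\psi,c^{\ot m}\psi\ra=\mathbb E\,e^{i(u'-u)\mathsf Y}+o(1).
\]
The left side is the Gram kernel of the vectors $e^{iu\ell/\Delta}\tilde F(iu/\Delta)^{\ot m}W^{\ot m}\psi$, and it is bounded by $1$. Dominated convergence and Fourier inversion give
\[
\|1-y\|_\rho^2=\mathbb E\,|1-\chi(\mathsf Y)|^2+o(1)\le\Pr(\mathsf Y>a)+\Pr(\mathsf Y<-M)+o(1).
\]
The first probability is at most $P(a)$, because $\mathsf W\ge0$. The second is at most $\eta/2$ by Markov's inequality, because $\mathbb E\,\mathsf W\le K_2$.
\end{proof}

\subsection{Arbitrary inputs}

\begin{prop}\label{upper}
If $P(a)<\eps$ and $a'>a$, then for all large $n$ every environment state has $\ell_\eps\le nr+a'\sqrt n$.
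\end{prop}
\begin{proof}
We may assume that the input $\rho$ is permutation invariant. Indeed, an operator $y$ that works for the symmetrization of $\rho$ can be averaged over permutations, and the average works for $\rho$.

Fix small $\eta,\lambda>0$. Write $n=n_1+m$ with $n_1=\lceil\lambda n\rceil$. Choose a POVM $(E_o)$ on $\mathbb C^d$ that spans $M_d$, and Hermitian matrices $\hat E_o$ with $y=\sum_o\tr(\hat E_oy)E_o$ for all $y$. For $j=(o_1,\dots,o_{n_1})$ put $E_j=\bigotimes_kE_{o_k}$. Define probabilities $p_j$ and inputs $\rho_j$ to the last $m$ uses by
\[
p_j\rho_j=\rho\big(\Gamma^{\ot n_1}(E_j)\ot\,\cdot\,\big).
\]

For Hermitian $y$, put $\bar y=\frac1m\sum_i\Gamma(y)_i$ and $\hat y_j=\frac1{n_1}\sum_k\tr(\hat E_{o_k}y)$. Then
\[
\sum_jp_j\,\rho_j\big((\bar y-\hat y_j)^2\big)\le C\|y\|^2/n_1 .
\]
Indeed, when the square is expanded, every term involving two distinct sites has the same expectation $\rho(\Gamma(y)\ot\Gamma(y))$, and these terms cancel up to $O(\|y\|^2/n_1)$. Apply this to a basis and use Markov's inequality. Outside a set of $j$ of probability $\eta$, the input $\rho_j$ is $K$-concentrated with $K^2=C/(\eta\lambda)$.

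For these $j$ take $y_j$ from Proposition \ref{conc}. For the others take $y_j=0$. Put $y_1=\sum_jE_j\ot y_j$. The operator Schwarz inequality gives
\[
\|1-y_1\|_\rho^2\le\sum_jp_j\|1-y_j\|_{\rho_j}^2\le P(a)+2\eta .
\]

On the first $n_1$ sites, take $y'$ from Lemma \ref{crude} with $L=\log(CC_{a,\eta}K/\eta)$. Set $y=y_1(y'\ot1)$. The same inequality gives
\[
\|y-y_1\|_\rho\le|1-y'|_0\max_j|y_j|_0\le\eta .
\]
Moreover $|y|_1\le|y'|_1\max_j|y_j|_1$, so
\[
\log|y|_1\le nr+(a+\eta)\sqrt m+L\sqrt{n_1}+C .
\]
For fixed $\eta$ we have $L\sqrt\lambda\to0$ as $\lambda\to0$. Choose $\eta$ small, and then $\lambda$ small. For large $n$ this gives $\|1-y\|_\rho^2\le\eps$ and $\log|y|_1\le nr+a'\sqrt n$.
\end{proof}

Propositions \ref{lower} and \ref{upper} prove Theorem \ref{level}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{formula}]
Let $V_-$ and $V_+$ be the infimum and the supremum of $V(T)=4v(T)$ over optimal discs. They are finite by Theorem \ref{regular}(b), and $2a_\eps=-\sqrt{V_{1-\eps}}\,q_\eps$. Lemma \ref{link} and Theorem \ref{level} give \eqref{main1} with $2r$ in place of $\Dreg$. Since $a_\eps$ is continuous in $\eps$, inequality \eqref{maxH} gives \eqref{main2}, again with $2r$.

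It remains to identify $2r$. Repeat a fixed pure input to $k$ uses. Comparing \eqref{states} with \eqref{main1} gives $D^{\rf}(\Phi^{\ot k}\|\Psi^{\ot k})\le2kr$. Conversely, data processing gives $(1-\eps)D_H^\eps\le D+\log2$. With \eqref{main2}, this yields $2r(1-\eps)\le\Dreg$ for every $\eps$. Hence $2r=\Dreg(\Phi\|\Psi)$.
\end{proof}

\section{Application: channels on injective factors}

Represent $\cM$ in standard form on $\cH$. The operators $k_j,l_j$ also define channels $\Phi_\cH,\Psi_\cH$ on $B(\cH)_*$, and these satisfy (K). We transfer their expansion to $\cM$.

\begin{proof}[Proof of Theorem \ref{factor}]
Let $\cM_n$ be the $n$-fold tensor power of $\cM$. A normal input on $\mathcal R\bar\ot\cM_n$ extends to the surrounding type I factor, and the outputs restrict correctly. By data processing, each divergence of $\Phi^{\ot n},\Psi^{\ot n}$ is at most the corresponding divergence of $\Phi_\cH^{\ot n},\Psi_\cH^{\ot n}$.

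For the reverse bound, take a pure input for $\Phi_\cH^{\ot n},\Psi_\cH^{\ot n}$. Its pair of outputs is determined, up to an isometry, by its environment state. Since $\Gamma^{\ot n}$ takes values in $\cM_n$ and the representation is standard, a vector $\xi\in\cH^{\ot n}$ has the same environment state. So we may use $\xi$, with no reference system.

By Kaplansky's density theorem, any test on $\cH^{\ot n}$ is a strong limit of tests $Q$ in the $C^*$-algebra $\mathcal A$ generated by $\cM_n$ and $\cM_n'$. For an injective factor, $\mathcal A$ is canonically isomorphic to $\cM_n\ot_{\min}\cM_n'$ \cite{Connes,EL}. The images of $Q$ under the two adjoint channels lie in $\mathcal A$. Normal states of $\cM_n\bar\ot\cM_n'$ restrict to a weak$^*$-dense set of states of $\mathcal A$. So both error probabilities are reproduced to any accuracy by an input with reference $\cM_n'$. For $0<\delta<1-\eps$ this gives
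\[
D_H^{\eps+\delta,\rf}(\Phi^{\ot n}\|\Psi^{\ot n})\ge D_H^{\eps,\rf}(\Phi_\cH^{\ot n}\|\Psi_\cH^{\ot n}).
\]
Continuity of $a_\eps$ and \eqref{maxH} now give both expansions with rate $2r$. Finally, $\Dreg(\Phi\|\Psi)\le2r$ by the first paragraph, and the reverse inequality follows from $(1-\eps)D_H^\eps\le D+\log2$ as before.
\end{proof}

\end{document}
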